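# Dispersion for the Schrödinger equation with a rough periodic potential in 1D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuccagna proved that the Schrödinger group of a smooth periodic potential $P$ on the line maps $L^{p'}$ to $L^p$ with norm $O(\max\{t^{-1/2},t^{-1/3}\}^{1-2/p})$. For each $p>2$ we determine exactly which bounds on the decreasing rearrangement of $|\widehat P(n)|/\sqrt n$ imply this estimate. In particular, it holds for all $P\in H^s$ if and only if $s>-1/2$, or $s=-1/2$ and $p<\infty$. For the Kronig–Penney model it holds if and only if $p<\infty$. The proof reduces each gap to an analytic $2\times2$ matrix and uses a Littlewood–Paley decomposition in the quasimomentum modulo $\pi$.

## §1 Introduction

Let $H=-\frac{d^2}{dx^2}+P$ on $L^2(\mathbb R)$, where $P=\sum\widehat P(n)e^{2\pi inx}$ is a real distribution in $H^{-1}(\mathbb T)$, $\mathbb T=\mathbb R/\mathbb Z$. For $2\le p\le\infty$ set $\mathcal N_p(t)=\|e^{itH}\colon L^{p'}(\mathbb R)\to L^p(\mathbb R)\|$. We study the estimate
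$$\mathcal N_p(t)\le C\max\{t^{-1/2},t^{-1/3}\}^{1-2/p}\quad\text{for all }t>0,\tag{$D_p$}$$
where $C$ may depend on $P$ and $p$. Put $b_n=|\widehat P(n)|/\sqrt n$ for $n\ge1$, and let $b^*_j=\inf\{\lambda\ge0:\#\{n:b_n>\lambda\}<j\}$ be its decreasing rearrangement.

**Main Theorem.** *Let $\beta_1\ge\beta_2\ge\dots\ge0$.*

*(1) Let $2<p<\infty$. Then $(D_p)$ holds for every $P$ with $b^*\le\beta$ if and only if*
$$\sup_j\sqrt j\,\beta_j<\infty.\tag{A}$$

*(2) $(D_\infty)$ holds for every $P$ with $b^*\le\beta$ if and only if*
$$\sup_{\lambda>0}\ \lambda^{2/3}\sum_{j:\ \sqrt j\beta_j>\lambda}\frac1j<\infty.\tag{B}$$

Condition (B) implies (A), because $\sqrt j\beta_j>2\lambda$ forces $\sqrt i\beta_i>\lambda$ for $j/2\le i\le j$. The sequence $\beta_j=j^{-1/2}\log^{-3/2}(j+1)$ satisfies (B).

**Corollary 1.1.** *Let $2<p\le\infty$.*

*(1) For $s\ge-1$, $(D_p)$ holds for all $P\in H^s(\mathbb T)$ if and only if $s>-1/2$, or $s=-1/2$ and $p<\infty$.*

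*(2) $(D_p)$ holds for all $P\in L^r(\mathbb T)$ when $r>1$, and for all measures $P$ when $p<\infty$. There is $P\in L^1(\mathbb T)$ for which $(D_\infty)$ fails.*

*(3) For the Kronig–Penney potential $P=V\sum_j\delta(x-j)$ with $V\neq0$, $(D_p)$ holds if and only if $p<\infty$.*

For monotone coefficients we can decide $(D_\infty)$ for each individual potential.

**Theorem 1.2.** *Suppose the $\widehat P(n)$, $n\ge1$, are real, of one sign, and nonincreasing in modulus. Then $(D_\infty)$ holds if and only if $\widehat P(n)=O((\log n)^{-3/2})$. If $\sum|\widehat P(n)|/n=\infty$, then $\mathcal N_\infty(t)=\infty$ for every $t\in\frac2\pi\mathbb N$.*

**Theorem 1.3.** *If the spectrum of $H$ has a gap, there is $c>0$ such that $\mathcal N_p(t)\ge c\max\{t^{-1/2},t^{-1/3}\}^{1-2/p}$ for all $t>0$ and $2\le p\le\infty$.*

Every nonconstant $P$ opens a gap, by Borg's theorem in the version for $H^{-1}$ in [K2]. So the rate in $(D_p)$ cannot be improved for any nonconstant $P$. Outside Theorem 1.2, the necessity statements concern classes of potentials. We do not characterize the individual $P$ satisfying $(D_p)$.

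The estimate $(D_p)$ is due to Firsova [F] for finitely many bands, see also Cai [Cai], and to Cuccagna [Cu] for smooth $P$. Cuccagna remarks that smoothness can be relaxed, but gives no threshold, and his summation over the bands uses the rapid decay of the gaps. Kaminaga and Mine [KM] estimate each high band of the Kronig–Penney model separately. Their bounds are not summable, and they leave open the estimate for the whole group. Corollary 1.1(3) settles this question. For summable arrays of delta potentials see [DDL], and for periodic and limit-periodic operators on $\mathbb Z$ see [DFY] and [BDFY].

As in [Cu], we write the kernel with Bloch functions and apply van der Corput's lemma. A gap slows down the waves whose quasimomentum is near $\pi n$, so infinitely many gaps contribute stationary points at once. We split the band and Bloch functions into a smooth part and a part carrying the effect of one gap. The smooth parts add up to a kernel comparable with the free one. The other parts are summed by a rearrangement argument. The splitting comes from a reduction to two Fourier modes, a standard device in the study of gap lengths, see [DM]. For $p<\infty$ it is enough to treat one dyadic distance from $\pi\mathbb Z$ at a time, and this is why (A) suffices. The counterexamples use times $t\in\frac2\pi\mathbb N$, at which all the phases $e^{it\pi^2n^2}$ equal 1, as in the Talbot effect.

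Sufficiency is proved in §§3–6, necessity in §§7–8, and Theorem 1.3 in §9. We subtract a constant so that $\widehat P(0)=0$. Constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $P$ and $p$, but not on $t,x,y$, the gap or the dyadic scale. We write $\langle s\rangle=(1+s^2)^{1/2}$. Throughout, $\phi$ is a fixed smooth even function with $0\le\phi\le1$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$.

## §2 Band function, Bloch function and quasimomentum

We recall the Floquet theory for $P\in H^{-1}(\mathbb T)$, see [HM], [K2], [DM]. The form of $P$ has relative bound zero and satisfies $|\langle Pf,f\rangle|\le C\|P\|_{H^{-1}}\|f\|_{H^1}^2$. Hence $H$ is a form sum on $H^1(\mathbb R)$, and $P\mapsto e^{itH}$ is continuous from $H^{-1}(\mathbb T)$ to the strong operator topology.

Let $H(k)$ be the operator on $L^2(0,1)$ with the condition $\psi(x+1)=e^{ik}\psi(x)$. Its eigenvalues solve $\Delta(z)=\cos k$. Here the discriminant $\Delta$ is entire, and $\Delta'\ne0$ at the boundary points of the spectrum of $H$. For $\pi n<|k|<\pi(n+1)$ let $E(k)$ be the $(n+1)$-th eigenvalue of $H(k)$, which is simple. Let $\psi(x,k)$ be a normalized eigenfunction, and set
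$$a(k)=a(k;x,y)=e^{-ik(x-y)}\psi(x,k)\overline{\psi(y,k)}.$$
Then $E(-k)=E(k)$ and $a(-k;x,y)=a(k;y,x)$. By analytic perturbation theory [Ka, Ch. VII], $E(k)$ and a choice of $e^{-ikx}\psi(x,k)\in H^1(\mathbb T)$ extend analytically to each closed interval $[\pi n,\pi(n+1)]$. So on such an interval $a$ and its $k$-derivatives are bounded uniformly in $x,y$.

The periodic ground state $\psi_0$ is continuous and strictly positive. The substitution $f=\psi_0h$ turns the form of $H-E(0)$ into the Dirichlet form $\int|h'|^2\psi_0^2\,dx$ on $L^2(\psi_0^2dx)$. Its semigroup is a contraction on $L^\infty$, so
$$\|e^{-\tau H}\colon L^\infty\to L^\infty\|\lesssim1\qquad(0<\tau\le1).\tag{2.1}$$

The next lemma is due to Korotyaev [K1] for regular $P$. The argument is the one used in [DFY].

**Lemma 2.1.** *$|E''|+|E'''|>0$ on each closed interval $[\pi n,\pi(n+1)]$.*

*Proof.* At a boundary point of the spectrum, differentiating $\Delta(E(k))=\cos k$ twice gives $E'=0$ and $E''\neq0$.

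For $\operatorname{Im}z>0$ write the Floquet multiplier of modulus less than 1 as $e^{ik(z)}$. The quasimomentum $k(z)$ is a Herglotz function. Its imaginary part is continuous up to $\mathbb R$ and vanishes exactly on the spectrum. So $k(z)$ continues analytically across the interior of the spectrum, closed gaps included, and there it inverts $E$ up to an additive constant. At such points the Herglotz representation gives $k'(z)>0$ and
$$k'''(z)=\frac6\pi\int_{\mathbb R}\frac{\operatorname{Im}k(s)}{(s-z)^4}\,ds>0.$$
If $E''=0$, then $k''=0$ and $E'''=-k'''/(k')^4\ne0$. ∎

## §3 Fourier transform

The map $f\mapsto(2\pi)^{-1/2}\int\overline{\psi(y,k)}f(y)\,dy$ is unitary on $L^2(\mathbb R)$ and turns $H$ into multiplication by $E(k)$, see [RS, §XIII.16]. Let $T_\mu$ be the operator corresponding to multiplication by a bounded function $\mu(k)$. If $\mu$ has compact support, the kernel of $T_\mu$ is
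$$\frac1{2\pi}\int\mu(k)e^{ik(x-y)}a(k;x,y)\,dk.\tag{3.1}$$
If $\mu=e^{ijk}$ with $j\in\mathbb Z$, then $T_\mu f=f(\cdot+j)$, whatever $P$ is.

Let $\rho$ run over $1,\frac12,\frac14,\dots$ and let $d=\operatorname{dist}(k,\pi\mathbb Z)$. Put $\varphi_1=1-\phi(2d)$, and $\varphi_\rho=\phi(d/\rho)-\phi(2d/\rho)$ for $\rho\le\frac12$. These smooth $\pi$-periodic functions add up to 1 off $\pi\mathbb Z$. Set $Q_\rho=T_{\varphi_\rho}$. Expanding $\varphi_\rho$ in a Fourier series, we get
$$Q_\rho f(x)=\sum_jc_{\rho,j}f(x+2j),\qquad\sum_j|c_{\rho,j}|\lesssim1.\tag{3.2}$$

**Lemma 3.1.** *For $2\le p<\infty$ we have $\mathcal N_p(t)\le C_p\sup_\rho\|Q_\rho e^{itH}\colon L^{p'}\to L^p\|$.*

*Proof.* On each sequence $(f(x+2j))_{j\in\mathbb Z}$ the $Q_\rho$ act as a smooth dyadic decomposition of the dual circle. Apply the Littlewood–Paley theorem on $\mathbb Z$, see [EG], and integrate over $x\in[0,2]$. This gives $\|(\sum|Q_\rho f|^2)^{1/2}\|_r\approx\|f\|_r$ for $1<r<\infty$. By Minkowski's inequality,
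$$\|f\|_p^2\lesssim\sum_\rho\|Q_\rho f\|_p^2,\qquad\sum_\rho\|Q_\rho f\|_{p'}^2\lesssim\|f\|_{p'}^2.$$
It remains to use $Q_\rho e^{itH}=Q_\rho e^{itH}(Q_{\rho/2}+Q_\rho+Q_{2\rho})$, with $Q_2=0$. ∎

By Lemma 3.1 and interpolation with $L^2$, the "if" parts of the Main Theorem follow from:

**Theorem 3.2.** *If $b^*$ satisfies (A), then $\sup_\rho\|Q_\rho e^{itH}\colon L^1\to L^\infty\|\lesssim t^{-1/2}+t^{-1/3}$. If $b^*$ satisfies (B), then $\mathcal N_\infty(t)\lesssim t^{-1/2}+t^{-1/3}$.*

We use two standard estimates. The first is van der Corput's lemma [St, p. 334]. The second follows from two integrations by parts.

**Lemma 3.3.** *Let $\Phi$ be real and $t>0$.*

*(1) Suppose $|\Phi^{(j)}|\ge\lambda$ on an interval, where $j\in\{1,2,3\}$ and $\Phi'$ is monotone if $j=1$. Then on this interval $|\int e^{it\Phi}f|\lesssim(t\lambda)^{-1/j}(\sup|f|+\int|f'|)$.*

*(2) Let $f\in C^2_c(\mathbb R)$ have support of measure $\lesssim\rho$. Suppose that on the support $|\Phi'|\gtrsim h$, $|\Phi^{(j)}|\lesssim h\rho^{1-j}$ for $j=2,3$, and $|f^{(j)}|\le B\rho^{-j}$ for $j\le2$. Then $|\int e^{it\Phi}f|\lesssim B\rho\langle t\rho h\rangle^{-2}$.*

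## §4 Proof of Theorem 3.2

In §§4–7 we assume that $b^*$ satisfies (A). Then $b\in\ell^r$ for all $r>2$. Set
$$\delta_n=\sum_{\ell\in\mathbb Z}\frac{|\widehat P(\ell)|^2}{n+4|\ell||\ell+n|},\qquad\eta_n=\Big(\frac{\delta_n\log n}{n}\Big)^{1/2}.\tag{4.1}$$
The term $\ell=-n$ shows that $|\widehat P(n)|^2\le n\delta_n$. Also $\delta_n\le\sum_{\ell\ne0}b_{|\ell|}^2/\max\{1,|\ell+n|\}$. Hence $\delta\in\ell^2$, by Young's inequality $\ell^{4/3}*\ell^{4/3}\subset\ell^2$.

The next three lemmas are proved in §6. In them $n\ge n_0$ with $n_0$ large, $k=\pi n+\kappa$, $0<|\kappa|\le2$, and $0\le j\le3$.

**Lemma 4.1.** *There are numbers $g_n\ge0$, with $\sqrt n\,g_n\lesssim b_n+\delta_n/\sqrt n$, with the following property. Put $\epsilon_n=ng_n^2$ and $R=(\kappa^2+g_n^2)^{1/2}$. Then $E=E^\flat+E^\sharp$, where $E^\flat$ is real and smooth for $\kappa\in[-2,2]$, and*
$$|\partial^j_\kappa(E^\flat-k^2)|\lesssim\delta_n,\qquad|\partial_\kappa^jE^\sharp|\lesssim\epsilon_nR^{-1-j}.$$

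Note that $\epsilon_n\to0$.

**Lemma 4.2.** *If $\epsilon_n/R^3\le\frac1{10}$, then $E''\ge1$. If $\frac1{10}\le\epsilon_n/R^3\le1$, then $|E'''|\ge1$. If $\epsilon_n/R^3\ge1$, then $|E''|\ge\epsilon_n/R^3$.*

**Lemma 4.3.** *We have $a=a^\flat+a^\sharp$, where $a^\flat$ is smooth for $\kappa\in[-2,2]$ and 1-periodic in $x$. Uniformly in $x,y$,*
$$|\partial_\kappa^j(a^\flat-1)|\lesssim\eta_n,\qquad|\partial_\kappa^ja^\sharp|\lesssim g_nR^{-1-j}.$$

*Proof of Theorem 3.2.* Choose a smooth even $\chi\ge0$, supported in $(-2,2)$, with $\sum_n\chi(k-\pi n)=1$. We call the support of $\chi(k-\pi n)$ the $n$-th zone. Fix $t,x,y$ and put $v=(y-x)/t$. Let $\theta$ be either 1 or one of the $\varphi_\rho$, and set
$$K_n=\int e^{it(E(k)-vk)}a(k)\chi(k-\pi n)\theta(k)\,dk.$$
By (3.1) and strong convergence in $L^2$, it is enough to bound $\sum_{|n|\le N}K_n$ uniformly in $N$.

By Lemmas 2.1 and 3.3(1), the finitely many terms with $|n|<n_0$ are $O(t^{-1/2}+t^{-1/3})$. Changing $n$ to $-n$ amounts to exchanging $x$ and $y$. So we consider only $n_0\le n\le N$. Define $K_n^\flat$ like $K_n$, with $E^\flat,a^\flat$ in place of $E,a$. Put $h_n=|2\pi n-v|$, and call $n$ *far* if $h_n>20$. For far $n$ we have $|(E^\flat)'-v|\ge\frac34h_n$.

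We relabel the indices as follows. Order the set $\{n_0,\dots,N\}$ in three ways: by decreasing $b_n$, by decreasing $\delta_n$, and by increasing $h_n$. Let $m=m(n)$ be the least of $n$ and the three ranks of $n$. Each value of $m$ is taken at most four times, and
$$b_n\le b_m^*,\qquad\delta_n\lesssim m^{-1/2},\qquad h_n\ge\pi(m-1),\qquad n\ge m.$$
Set $\gamma_m=\sqrt m\,b_m^*+m^{-1/2}$, which is bounded by (A). It follows that
$$\epsilon_n\lesssim\frac{\gamma_m^2}m,\qquad g_n\lesssim\frac{\gamma_m}m,\qquad\eta_n\lesssim m^{-1/2},\qquad h_n\gtrsim m\ \text{ for far }n.\tag{4.2}$$

**Claim 1.** *The at most seven indices $n$ which are not far satisfy $|K_n|+|K_n^\flat|\lesssim t^{-1/2}+t^{-1/3}$.*

*Proof.* By Lemma 4.2 the zone splits into at most six intervals, on each of which $|E''|\ge1$ or $|E'''|\ge1$. Also $(E^\flat)''\ge1$. By Lemma 4.3 the amplitudes have uniformly bounded variation. Apply Lemma 3.3(1). ∎

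**Claim 2.** $|\sum_nK_n^\flat|\lesssim t^{-1/2}$.

*Proof.* Inserting $\varphi_\rho$ forms the combination (3.2) of translates in $x$. So we may take $\theta=1$.

Let $t\ge1$. By Lemma 3.3 the far terms are $O((th_n)^{-2})$ and the others are $O(t^{-1/2})$.

Let $t\le1$, and let $K^0_n$ be the integral with $k^2$ and $1$ in place of $E$ and $a$. Then $|\sum K_n^0|\lesssim t^{-1/2}$ by Lemma 3.3(1). Up to a unimodular factor,
$$K_n^\flat-K_n^0=\int e^{it(2\pi n-v)\kappa}\,e^{it\kappa^2}\big(e^{it(E^\flat-k^2)}a^\flat-1\big)\chi(\kappa)\,d\kappa=O\big((\delta_n+\eta_n)\langle th_n\rangle^{-2}\big).$$
The sum of these terms is $\lesssim\sum_mm^{-1/2}\langle t(m-1)\rangle^{-2}\lesssim t^{-1/2}$. ∎

It remains to sum $K_n-K^\flat_n$ over the far $n$. Let $I_{n,\rho}$ be this difference when $\theta=\varphi_\rho$. Its integrand is supported in $\rho/2\le|\kappa|\le2\rho$. For $\theta=1$ the difference is $\sum_\rho I_{n,\rho}$. Set $\rho_n=C_0(\epsilon_n/h_n)^{1/2}$, where $C_0$ is a large constant chosen before $n_0$. By (4.2),
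$$g_n+\rho_n\lesssim\gamma_m/m.\tag{4.3}$$
Call the scale $\rho$ *outer* for $n$ if $\rho+g_n\ge\rho_n$, and *inner* otherwise.

**Claim 3.** *If $\rho$ is outer, then $|I_{n,\rho}|\lesssim\min\{\rho,\,g_n+t\epsilon_n\}\langle t\rho h_n\rangle^{-2}$.*

*Proof.* On the support $R\approx\rho+g_n$. Hence $|\partial^jE^\sharp|\lesssim C_0^{-2}h_n\rho^{1-j}$ for $j=1,2,3$. For $C_0$ large, the phases $\Phi_s=E^\flat+sE^\sharp-vk$, $0\le s\le1$, satisfy the hypotheses of Lemma 3.3(2) with $h=h_n$. Estimating $K_n$ and $K_n^\flat$ separately gives the bound with $\rho$. For the other bound write
$$I_{n,\rho}=\int_0^1\!\!\int e^{it\Phi_s}\big(a^\sharp+itE^\sharp(a^\flat+sa^\sharp)\big)\chi\varphi_\rho\,d\kappa\,ds,$$
and apply Lemma 3.3(2) with $B\approx(g_n+t\epsilon_n)/\rho$. ∎

**Claim 4.** *If $\rho$ is inner, then $|I_{n,\rho}|\lesssim\min\{\rho,(\rho_n/(th_n))^{1/2}\}$. Moreover*
$$\Big|\sum_{\rho\text{ inner}}I_{n,\rho}\Big|\lesssim\min\{\rho_n,(\rho_n/(th_n))^{1/2}\}.$$

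*Proof.* In both cases the cutoff has uniformly bounded variation and is supported where $R\le2\rho_n$. The first entry in each minimum bounds the length of the support. On the support $\epsilon_n/R^3\ge h_n/(8C_0^2\rho_n)$, which exceeds 1 for $n_0$ large. So $|E''|\gtrsim h_n/\rho_n$ by Lemma 4.2, and the integral with phase $E$ is $O((\rho_n/(th_n))^{1/2})$. By Lemma 3.3(1) with $j=1$, the integral with phase $E^\flat$ is $O(\min\{\rho_n,(th_n)^{-1}\})$, which is no larger. ∎

*Summation under (A).* Fix $\rho$. If $\rho$ is inner for $n$, then $m\lesssim1/\rho$ by (4.3). Claim 4 gives
$$|I_{n,\rho}|\lesssim\min\{\rho,t^{-1/2}m^{-1}\}\le\rho^{1/3}t^{-1/3}m^{-2/3}.$$
These terms add up to $O(t^{-1/3})$.

For the other $n$ we use Claim 3. If $t\ge1$ they add up to at most $C\sum_m\rho\langle t\rho m\rangle^{-2}\lesssim t^{-1}$. If $t\le1$, then $g_n+t\epsilon_n\lesssim1/m$, and they add up to at most $C\sum_m(\rho/m)^{1/2}\langle t\rho m\rangle^{-2}\lesssim t^{-1/2}$. This proves the first statement of the theorem.

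*Summation under (B).* Fix $n$, and let $\alpha$ be $\frac12$ or $\frac56$. By Claim 4 the inner scales contribute $O(\rho_n^\alpha(th_n)^{\alpha-1})$. An outer scale with $\rho\ge g_n$ has $\rho\ge\rho_n/2$. So by Claim 3 and $\epsilon_n\approx h_n\rho_n^2$, the outer scales contribute at most a constant times
$$\sum_\rho g_n^\alpha\rho^{1-\alpha}\langle t\rho h_n\rangle^{-2}+\sum_{\rho\ge\rho_n/2}t\epsilon_n(t\rho h_n)^{\alpha-2}\lesssim(g_n+\rho_n)^\alpha(th_n)^{\alpha-1}.$$
By (4.2) and (4.3),
$$\Big|\sum_\rho I_{n,\rho}\Big|\lesssim\frac1{tm}\min\{(t\gamma_m)^{1/2},(t\gamma_m)^{5/6}\}.$$
Condition (B) gives $\sum_{\gamma_m>\lambda}m^{-1}\lesssim\lambda^{-2/3}$. Group the $m$ according to the dyadic size $\lambda$ of $\gamma_m$. The total is then at most a constant times
$$\frac1t\sum_{\lambda\in2^{\mathbb Z}}\lambda^{-2/3}\min\{(t\lambda)^{1/2},(t\lambda)^{5/6}\}\lesssim t^{-1/3}.$$
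This proves the second statement. ∎

## §5 Reduction to a $2\times2$ matrix

Set
$$M_0=\begin{pmatrix}(\pi n+\kappa)^2&0\\0&(\pi n-\kappa)^2\end{pmatrix},\qquad P_n=\begin{pmatrix}0&\widehat P(n)\\\widehat P(-n)&0\end{pmatrix}.$$

**Lemma 5.1.** *For $n\ge n_0$ there are a $2\times2$ matrix $M(\kappa)$ and a row vector $u(x,\kappa)$, analytic in the complex disc $|\kappa|\le3$, such that, uniformly in $x$ and $\kappa$,*
$$M=M_0+P_n+O(\delta_n),\qquad u=(e^{i\pi nx},e^{-i\pi nx})+O(\eta_n).$$
*For real $\kappa$, the entries of $e^{i\kappa x}u$ are an orthonormal basis of the spectral subspace of $H(\pi n+\kappa)$ for its $n$-th and $(n+1)$-th eigenvalues. The matrix of $H(\pi n+\kappa)$ in this basis is $M$.*

*Proof.* Conjugation by $e^{i\kappa x}$ turns $H(\pi n+\kappa)$ into $A_0+P$ in the orthonormal basis $e_\ell=e^{i\pi\ell x}$, $\ell\equiv n\pmod 2$. Here $A_0e_\ell=(\pi\ell+\kappa)^2e_\ell$. Let $d$ be the diagonal operator with entries $d_\ell=n+|\ell^2-n^2|$, and let $\Gamma$ be the circle $|z-\pi^2n^2|=2\pi^2n$.

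For $\ell=\pm n$ we have $|(\pi\ell+\kappa)^2-\pi^2n^2|\le6\pi n+9$. For the other $\ell$ we have $|\ell^2-n^2|\ge4n-4$ and
$$|(\pi\ell+\kappa)^2-\pi^2n^2|\ge\pi^2|\ell^2-n^2|\Big(1-\frac3{2\pi}\Big)\Big(1-\frac3{\pi n}\Big).$$
Since $3<\pi$, for large $n$ the circle encloses exactly the two entries with $\ell=\pm n$. Moreover $|(\pi\ell+\kappa)^2-z|\gtrsim d_\ell$ on $\Gamma$ for all $\ell$.

We have $\sum1/d_\ell\lesssim(\log n)/n$ and $\sum(\ell/d_\ell)^2\lesssim1$. Put $b_0=0$. By the Cauchy–Schwarz inequality and $b\in\ell^4$,
$$\|d^{-1/2}Pd^{-1/2}\|_{HS}^2\le\sum_{\ell'}\frac1{d_{\ell'}}\sum_\ell\frac{|\ell|}{d_\ell}\,b^2_{|\ell-\ell'|/2}\lesssim\frac{\log n}n.$$
A Neumann series shows that $G=(A_0+P-z)^{-1}$ exists on $\Gamma$, is analytic in $\kappa$, and satisfies $\|d^{1/2}Gd^{1/2}\|\lesssim1$. By (4.1), $\|d^{-1/2}Pe_{\pm n}\|^2=\delta_n$. Let $\iota$ map the standard basis of $\mathbb C^2$ to $e_n,e_{-n}$. We obtain
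$$\|\iota^*PGP\iota\|\lesssim\delta_n,\qquad\|GPe_{\pm n}\|_{\infty}\lesssim\Big(\sum_\ell d_\ell^{-1}\Big)^{1/2}\delta_n^{1/2}\lesssim\eta_n.\tag{5.1}$$

Let $\Pi=-\frac1{2\pi i}\oint_\Gamma G\,dz$. The above estimates hold for all the potentials $sP$, $0\le s\le1$. So for real $\kappa$ no eigenvalue crosses $\Gamma$ as $s$ varies. As for $s=0$, $\Pi$ is therefore the projection for the $n$-th and $(n+1)$-th eigenvalues.

Put $r=(M_0-z)^{-1}$, which is $O(1/n)$ on $\Gamma$. The resolvent identity gives
$$G\iota=\iota r-GP\iota r,\qquad\iota^*G\iota=r-rP_nr+r(\iota^*PGP\iota)r.$$
All poles of $r$ lie inside $\Gamma$. So the integrals of $r$ and $rP_nr$ are read off at infinity. With (5.1) we get $\|\Pi e_{\pm n}-e_{\pm n}\|_\infty\lesssim\eta_n$ and
$$S:=\iota^*\Pi\iota=I+O(\delta_n/n),$$
$$S_1:=\iota^*(A_0+P-\pi^2n^2)\Pi\iota=M_0-\pi^2n^2+P_n+O(\delta_n).$$
Take $u=(\Pi e_n,\Pi e_{-n})S^{-1/2}$ and $M=\pi^2n^2+S^{-1/2}S_1S^{-1/2}$. Since $S_1=O(n)$ and $\delta_n/n\lesssim\eta_n$, these have the stated properties. ∎

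## §6 Proof of Lemmas 4.1–4.3

*Proof of Lemma 4.1.* Put $\Lambda=\frac12\operatorname{tr}M$, $Y=M-\Lambda$ and $F=-\det Y$, so that $Y^2=F\,I$. Let $\sigma_3=\operatorname{diag}(1,-1)$. By Lemma 5.1 and $|\widehat P(n)|^2\le n\delta_n$, on $|\kappa|\le3$ we have
$$\Lambda=\pi^2n^2+\kappa^2+O(\delta_n),\qquad Y=2\pi n\kappa\sigma_3+P_n+O(\delta_n),\qquad F=(2\pi n\kappa)^2+O(n\delta_n).$$
By Rouché's theorem $F$ has exactly two zeros in the disc, and they are $O((\delta_n/n)^{1/2})$.

For real $\kappa$ the eigenvalues of $M$ are $\Lambda\pm\sqrt F$, and $H(\pi n+\kappa)$ and $H(\pi n-\kappa)$ have the same spectrum. So $F$ is even, and it is nonnegative on the real axis. Its two zeros are therefore $\pm ig$ with $g=g_n\ge0$.

The function $F/(\kappa^2+g^2)$ is analytic in the disc. It equals $(2\pi n)^2+O(n\delta_n)$ on the boundary, hence also inside. Thus
$$F=c(\kappa)^2(\kappa^2+g^2),\qquad c(\kappa)=2\pi n+O(\delta_n),$$
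with $c$ analytic. Since $c(0)g=\|Y(0)\|=|\widehat P(n)|+O(\delta_n)$, we get the bound on $g_n$.

For real $\kappa\ne0$ put $\omega=R\operatorname{sgn}\kappa$. Then $E(\pi n+\kappa)=\Lambda+c\,\omega$. Define
$$E^\flat=\Lambda+c\kappa,\qquad E^\sharp=c\,(\omega-\kappa)=c\,\frac{g^2\operatorname{sgn}\kappa}{R+|\kappa|}.$$
We have $E^\flat=k^2+O(\delta_n)$ on the disc. Cauchy's estimates on $|\kappa|\le2$ give the lemma. ∎

*Proof of Lemma 4.2.* We have $\omega''=g^2R^{-3}\operatorname{sgn}\kappa$ and $\omega'''=-3g^2|\kappa|R^{-5}$. Hence, with $o(1)\to0$ uniformly as $n\to\infty$,
$$E''=2+o(1)+(2\pi\operatorname{sgn}\kappa+o(1))\frac{\epsilon_n}{R^3},\qquad E'''=o(1)-\Big(6\pi\frac{|\kappa|}R+o(1)\Big)\frac{\epsilon_n}{R^4}.$$
The first formula gives the first and third statements. In the middle range $R\approx\epsilon_n^{1/3}\to0$ and $g/R\approx\epsilon_n^{1/6}n^{-1/2}\to0$. So $|\kappa|/R\to1$, and $|E'''|\gtrsim1/R$ is large. ∎

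*Proof of Lemma 4.3.* On the disc $Y/c=\kappa\sigma_3+P_n/(2\pi n)+O(\delta_n/n)$. By the Schwarz lemma, $Y/c=Y_0+\kappa Y_1(\kappa)$ with $Y_0$ constant and $Y_1=\sigma_3+O(\delta_n/n)$. Also $\|Y_0\|=g$. The eigenprojection of $M$ for $E(\pi n+\kappa)$ is
$$\frac12\Big(I+\frac Y{c\,\omega}\Big)=\frac{I+Y_1}2+\Big(\frac\kappa\omega-1\Big)\frac{Y_1}2+\frac{Y_0}{2\omega}.\tag{6.1}$$
To obtain $a$, multiply (6.1) on the left by $e^{-i\pi nx}u(x,\kappa)$ and on the right by $e^{i\pi ny}u(y,\bar\kappa)^*$. Both factors are bounded and analytic in $\kappa$, and the left one is 1-periodic in $x$.

Let $a^\flat$ be the contribution of the first term. It is analytic and equals $1+O(\eta_n)$ on the disc. The other two terms form $a^\sharp$. They obey the required bounds, because $\kappa/\omega-1=-g^2/(R(R+|\kappa|))$ and $\|Y_0\|=g$. ∎

## §7 Failure of the $L^1\to L^\infty$ estimate

In this section the $\widehat P(n)$ are real and bounded. Then (A) holds, and
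$$\delta_n+\eta_n\lesssim(\log n)/n,\qquad\epsilon_n\lesssim1/n.$$
Let $\mathcal J=J_0+iJ_1$, where $J_0,J_1$ are the Bessel functions. They have no common zero, so $\mathcal J$ does not vanish on $\mathbb R$.

**Lemma 7.1.** *Let $t\ge2/\pi$, $0<\tau\le1$, $n\ge n_0$ and $q=\widehat P(n)$. The zones $\pm n$ together contribute*
$$\frac{iq}{2\pi n}\,e^{(it-\tau)\pi^2n^2}\mathcal J(tq)+O(tn^{-4/3})$$
*to the kernel of $e^{(it-\tau)H}$ at $x=y=0$, uniformly in $\tau$.*

*Proof.* Split the zones with the cutoff $\phi(\sqrt n\,\kappa)$, and split the outer part dyadically. Where $|\kappa|\approx\rho\gtrsim n^{-1/2}$, Lemma 4.1 gives $E'=2\pi n+O(1)$ and $|E^{(j)}|\lesssim\rho^{1-j}$ for $j=2,3$. Since $\tau ne^{-\tau n^2}\le1$, the $j$-th derivative of $e^{-\tau E}a$ is $O(\rho^{-j})$ for $j\le2$. By Lemma 3.3(2) the outer part is $O(\sum_\rho\rho(t\rho n)^{-2})=O(n^{-3/2})$.

By Lemma 5.1 the inner part equals
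$$\frac1{2\pi}\int\phi(\sqrt n\,\kappa)\,u(0,\kappa)e^{(it-\tau)M}u(0,\kappa)^*\,d\kappa.$$
On the support we have:

- $u(0,\kappa)=(1,1)+O(n^{-1}\log n)$;
- $M=\pi^2n^2+2\pi n\kappa\sigma_3+P_n+O(n^{-1}\log n)$;
- $e^{-\tau M}=e^{-\tau\pi^2n^2}I+O(n^{-3/2})$.

Put $s=2\pi n\kappa$ and $w=\sqrt{s^2+q^2}$. Up to an error $O(tn^{-3/2}\log n)$, the inner part is
$$\frac{e^{(it-\tau)\pi^2n^2}}{2\pi^2n}\int\phi\Big(\frac s{2\pi\sqrt n}\Big)\Big(\cos tw+iq\,\frac{\sin tw}w\Big)ds.\tag{7.1}$$
By Lemma 3.3(2), a smooth dyadic piece $|s|\approx S\gtrsim\sqrt n$ of this integral is $O(S^{-1})$. So letting the scale of the cutoff tend to infinity changes (7.1) by $O(n^{-3/2})$. To compute the limit, use the classical formula
$$\frac{\sin tw}w=\frac12\int_{-t}^tJ_0\big(q\sqrt{t^2-y^2}\big)e^{isy}\,dy$$
and its $t$-derivative. By Fourier inversion at $y=0$, the limit of the integral in (7.1) is $-\pi qJ_1(tq)+i\pi qJ_0(tq)=i\pi q\mathcal J(tq)$. ∎

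**Lemma 7.2.** *Let $t\in\frac2\pi\mathbb N$, let $N\ge\max\{n_0,t^6\}$ be an integer, and let $|\zeta|=1$. Suppose $w_n=\operatorname{Re}\big(\zeta\widehat P(n)\mathcal J(t\widehat P(n))\big)\ge0$ for all $n>N$. Then*
$$\sum_{n>N^2}\frac{w_n}n\lesssim\mathcal N_\infty(t)+\frac1t.$$

*Proof.* Let $0<\tau<\tau_1=N^{-4}$. The kernel of $(e^{-\tau H}-e^{-\tau_1H})e^{itH}$ is continuous. By (2.1) its value at $(0,0)$ is $O(\mathcal N_\infty(t))$.

The zones $|n|\le N$ contribute $O(\tau_1N^3)=O(1/t)$. For $n>N$ apply Lemma 7.1, where now $e^{it\pi^2n^2}=1$. The errors add up to $O(tN^{-1/3})=O(1/t)$. Hence
$$\sum_{n>N}\big(e^{-\tau\pi^2n^2}-e^{-\tau_1\pi^2n^2}\big)\frac{w_n}n\lesssim\mathcal N_\infty(t)+\frac1t.$$
All the terms are nonnegative. Let $\tau\to0$ and keep those with $n>N^2$. ∎

*Proof of Theorem 1.2.* Put $q_n=|\widehat P(n)|$. If $q_n=O((\log n)^{-3/2})$, then $b^*=b$ satisfies (B), and $(D_\infty)$ holds.

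For fixed $t$, the numbers $\mathcal J(t\widehat P(n))$ converge to a nonzero limit. So for a suitable $\zeta$ we have $w_n\gtrsim q_n$ for large $n$, with a constant depending on $t$. If $\sum q_n/n=\infty$, Lemma 7.2 gives $\mathcal N_\infty(t)=\infty$ for every $t\in\frac2\pi\mathbb N$.

Now assume $(D_\infty)$. By the last paragraph $q_n\to0$. For large $i$ put $t_i=\frac2\pi8^i$. Let $N_i$ be the least integer $\ge t_i^6$ such that $q_n\le1/t_i$ for all $n>N_i$. Since $J_0\ge\frac12$ on $[-1,1]$, Lemma 7.2 with $\zeta=\pm1$ gives
$$\sum_{n>N_i^2}q_n/n\lesssim t_i^{-1/3}.$$
Either $N_{i+1}=\lceil t_{i+1}^6\rceil$, or $q_n>1/t_{i+1}$ for all $n\le N_{i+1}$. In both cases $\log N_{i+1}\le2\log N_i+C4^i$. Therefore $\log N_i\lesssim4^i$. For $N_i<n\le N_{i+1}$ we conclude that $q_n\lesssim8^{-i}\lesssim(\log n)^{-3/2}$. ∎

**Proposition 7.3.** *If $\beta$ satisfies (A) but not (B), then $(D_\infty)$ fails for some $P$ with $b^*\le\beta$.*

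*Proof.* By (A), the expression in (B) must be unbounded as $\lambda\to0$. Deleting the indices $j\le C\lambda^{-12}$ changes the sum in (B) by only $O(\log(1/\lambda))$. So we can choose inductively $\lambda_i\downarrow0$, times $t_i\in\frac2\pi\mathbb N$ with $\frac12\le t_i\lambda_i\le1$ and $t_i\ge1$, and finite sets $S_i$, such that
$$S_i\subset\{j>4t_i^{12}:\sqrt j\beta_j>\lambda_i\},\qquad\lambda_i^{2/3}\sum_{j\in S_i}\frac1j\ge i,\qquad t_{i+1}^6>\max S_i.$$
Put $\widehat P(\pm j)=\lambda_i$ for $j\in S_i$, and let all other coefficients vanish. Then $b_j\le\beta_j$ for all $j$, so $b^*\le\beta$.

For large $i$ apply Lemma 7.2 with $t=t_i$, $N=\lceil t_i^6\rceil$ and $\zeta=1$. This is allowed because $0\le t_i\widehat P(n)\le1$ for $n>N$. We get $i\,t_i^{-1/3}\lesssim\mathcal N_\infty(t_i)+t_i^{-1}$. Hence $t_i^{1/3}\mathcal N_\infty(t_i)\to\infty$. ∎

## §8 Failure for every $p>2$

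**Proposition 8.1.** *If $\beta$ does not satisfy (A), there is $P\in\bigcap_{s<-1/2}H^s(\mathbb T)$ with $b^*\le\beta$ such that $\mathcal N_p(2/\pi)=\infty$ for all $2<p\le\infty$.*

We open many adjacent gaps at high energy, so that waves near all of them travel at the same speed. Let $P_0$ be a real trigonometric polynomial of mean zero. Given $A_j>0$ for $J<j\le2J$, set
$$P^N=P_0+2\sqrt{4\pi N}\sum_jA_j\cos\big(2\pi(N+j)x\big),\qquad\Omega(\kappa)=\kappa^2+\sum_j\frac{A_j^2}{\kappa-\pi j}.$$
Let $H^N$ be the operator with potential $P^N$. Here $\widehat f$ is the ordinary Fourier transform, and $D=-i\partial_x$.

**Lemma 8.2.** *Fix $t$, $P_0$, the $A_j$, and $f$ with $\widehat f\in C_c^\infty(\mathbb R\setminus\pi\mathbb Z)$. As $N\to\infty$,*
$$\big\|e^{itH^N}(e^{i\pi Nx}f)-e^{i\pi Nx}e^{it(\pi^2N^2+2\pi ND+\Omega(D))}f\big\|_2\to0.$$

*Proof.* Let $k=\pi N+\kappa$ with $\kappa\in\operatorname{supp}\widehat f$. All the trigonometric polynomials below have a bounded number of terms, and $O(\cdot)$ refers to their coefficients.

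Let $\mathcal L=(D+k)^2-k^2$. It multiplies $e^{2\pi i\ell x}$ by $4\pi\ell(k+\pi\ell)$. Let $\xi_1=-\mathcal L^{-1}P^N$, taken with mean zero. Its coefficient at $\ell=-(N+j)$ is
$$\frac{A_j\sqrt{4\pi N}}{4\pi(N+j)(\kappa-\pi j)},$$
and its other coefficients are $O(1/N)$. Therefore
$$P^N\xi_1=\sum_{j,j'}\frac{A_jA_{j'}}{\kappa-\pi j}\big(e^{2\pi i(j'-j)x}+e^{-2\pi i(2N+j+j')x}\big)+O(N^{-1/2}).$$
The constant term of this sum is $\Omega(\kappa)-\kappa^2$. At its other frequencies the multiplier of $\mathcal L$ is $\gtrsim N$ in modulus. So these terms equal $-\mathcal L\xi_2$ with $\xi_2=O(1/N)$, and $P^N\xi_2=O(N^{-1/2})$.

Put $\Psi=e^{ikx}(1+\xi_1+\xi_2)$ and $\mathcal E=\pi^2N^2+2\pi N\kappa+\Omega(\kappa)$. We have shown that
$$\Psi=e^{ikx}\big(1+O(N^{-1/2})\big),\qquad(H^N-\mathcal E)\Psi=e^{ikx}O(N^{-1/2}).$$
By Plancherel's theorem, $U(s)=\frac1{2\pi}\int e^{is\mathcal E}\Psi\widehat f(\kappa)\,d\kappa$ solves $\partial_sU=iH^NU$ up to an error $O(N^{-1/2})$ in $L^2$. Duhamel's formula finishes the proof. ∎

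**Lemma 8.3.** *Let $t=2/\pi$, $2<p<\infty$ and $L\ge1$. Take $\rho=L/J$ and $A_j^2=2\pi j\rho^2$. If $J$ is large in terms of $L$, then for every $P_0$ and all large $N$ there are nonzero Schwartz functions $f_1,f_2$ with*
$$|\langle e^{itH^N}f_1,f_2\rangle|\ge c_pL^{\frac12-\frac1p}\|f_1\|_{p'}\|f_2\|_{p'}.$$
*The constant $c_p>0$ depends only on $p$.*

*Proof.* Let $\sigma=c_0\sqrt L/J$, with $c_0$ a small absolute constant, and let
$$\widehat f(\kappa)=\sum_{J<j\le2J}\phi\Big(\frac{\kappa-\pi j-\rho}\sigma\Big).$$
Write $\kappa=\pi j+\rho+\xi$ with $|\xi|\le2\sigma\le\rho/2$. Since $\rho^2/(\rho+\xi)=\rho-\xi+\xi^2/(\rho+\xi)$, the terms linear in $\xi$ cancel to leading order, and
$$\Omega(\kappa)=\pi^2j^2+4\pi j\rho+O(c_0^2)+O(L^2J^{-1}\log J).$$
The last error includes the poles $\pi j'$ with $j'\ne j$.

Put $x_0=8\rho/\pi$. For $c_0$ small and $J$ large, $t\Omega(\kappa)-x_0\kappa$ is within $1$ of $2\pi\mathbb Z$ on the support of $\widehat f$. Hence
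$$|\langle e^{it\Omega(D)}f,f(\cdot+x_0)\rangle|\ge\tfrac12\|f\|_2^2\approx\sigma J.$$
On the other hand $|f(x)|=\sigma|\check\phi(\sigma x)|\,|\sum_je^{i\pi jx}|$. The Dirichlet kernel has $L^{p'}$ norm $O_p(J^{1/p})$ over a period, so $\|f\|_{p'}\le C_p(\sigma J)^{1/p}$.

Now apply Lemma 8.2 with $f_1=e^{i\pi Nx}f$ and $f_2=e^{i\pi Nx}f(x+x_0+2\pi Nt)$, and recall that $\sigma J=c_0\sqrt L$. ∎

*Proof of Proposition 8.1.* We construct trigonometric polynomials $P_{(i)}$ inductively, starting from $P_{(0)}=0$. Let $p_i=2+1/i$. Choose $L$ so that the constant in Lemma 8.3, with $p=p_i$, exceeds $i$. Since (A) fails, we can choose $J_i\ge2J_{i-1}$, as large as we wish, with $4\pi L/\sqrt{J_i}\le\beta_{2J_i}$.

Apply Lemma 8.3 with $P_0=P_{(i-1)}$, $J=J_i$, and $N$ larger than the degree of $P_0$. Let $P_{(i)}=P^N$. The resulting inequality
$$|\langle e^{itH}f_1,f_2\rangle|>i\|f_1\|_{p_i'}\|f_2\|_{p_i'}$$
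persists on an $H^{-1}$ ball around $P_{(i)}$, of some radius $r_i\le1$.

As $N\to\infty$, $P^N-P_0\to0$ in $H^s$ for each $s<-1/2$. So we may also require that $P_{(i)}-P_{(i-1)}$ has norm less than $2^{-i}\min\{1,r_1,\dots,r_{i-1}\}$ in $H^{-1/2-1/(2i)}$. Then $P=\lim P_{(i)}$ belongs to every $H^s$ with $s<-1/2$, and $\mathcal N_{p_i}(2/\pi)>i$ for all $i$.

If $\mathcal N_p(2/\pi)$ were finite for some $p>2$, interpolation with $L^2$ would bound these norms uniformly for large $i$. So it is infinite for every $p>2$.

Finally, the $i$-th step adds $J_i$ nonzero numbers $b_n$, each at most $4\pi L/\sqrt{J_i}\le\beta_{2J_i}$. They are dominated by the $\beta_j$ with $J_i<j\le2J_i$. These blocks of indices are disjoint, so $b^*\le\beta$. ∎

Theorem 3.2 and Propositions 7.3 and 8.1 prove the Main Theorem.

*Proof of Corollary 1.1.* If $P\in H^s$ with $s>-1/2$, Hölder's inequality gives $b\in\ell^r$ for some $r<2$. Then $b_j^*\lesssim j^{-1/r}$, which satisfies (B). This covers $L^r(\mathbb T)$, which for $1<r\le2$ is contained in $H^{1/2-1/r}$. If $P\in H^{-1/2}$ or $P$ is a measure, then $b_j^*\lesssim j^{-1/2}$, which is (A).

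For $s<-1/2$ use Proposition 8.1 with $\beta\equiv1$. Theorem 1.2 shows that $\mathcal N_\infty(2/\pi)=\infty$ for the Kronig–Penney potential, and also for
$$P=\sum_{n\ge1}\frac{\cos2\pi nx}{\log(n+1)}.$$
The latter belongs to $H^{-1/2}$. It also belongs to $L^1$, because its coefficients are convex and tend to zero [Z, Ch. V, §1]. ∎

## §9 Proof of Theorem 1.3

First let $t\le t_0$, with $t_0$ small. Take $f(x)=\phi(x/(C_1\sqrt t))$, with $C_1$ large. Then
$$|\langle e^{itH}f,f\rangle-\|f\|_2^2|\le t\,\||H|^{1/2}f\|_2^2\le Ct\|f\|_{H^1}^2\le\tfrac12\|f\|_2^2.$$
Therefore $\mathcal N_p(t)\ge\frac12\|f\|_2^2/\|f\|_{p'}^2\gtrsim t^{-\frac12(1-\frac2p)}$.

Now let $t\ge t_0$, and suppose the first open gap occurs at $k=\pi n$. By the proof of Lemma 2.1, $E$ is smooth on $[0,\pi n]$ and $E'$ vanishes at both ends. So $E''(k_0)=0$ for some $k_0\in(0,\pi n)$. Put $\sigma=c_0\min\{1,t^{-1/3}\}$, with $c_0$ so small that $(k_0,k_0+4\sigma]$ does not meet $\pi\mathbb Z$. Define
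$$\mu(k)=\phi\Big(\frac{k-k_0}\sigma-2\Big),\qquad f(x)=\int\mu(k)\psi(x,k)\,dk.$$
Integration by parts gives $|f(x)|\lesssim\sigma\langle\sigma x\rangle^{-2}$, so $\|f\|_{p'}\lesssim\sigma^{1/p}$.

Choose an integer $j$ with $|j-tE'(k_0)|\le1$. On the support of $\mu$ the phase $tE(k)-jk$ varies by $O(t\sigma^3+\sigma)$, which is less than 1 for $c_0$ small. Hence
$$|\langle e^{itH}f,f(\cdot+j)\rangle|=2\pi\Big|\int e^{i(tE(k)-jk)}\mu(k)^2\,dk\Big|\gtrsim\sigma,$$
and $\mathcal N_p(t)\gtrsim\sigma^{1-2/p}$. The constants in this section do not depend on $p$. ∎

## References

[BDFY] A. Black, D. Damanik, J. Fillman, G. Young, *Dispersive estimates for limit-periodic Schrödinger operators*, arXiv:2611.31497.

[Cai] K. Cai, *Dispersion for Schrödinger operators with one-gap periodic potentials on $\mathbb R^1$*, arXiv:math-ph/0411002.

[Cu] S. Cuccagna, *Dispersion for Schrödinger equation with periodic potential in 1D*, Comm. Partial Differential Equations 33 (2008); arXiv:math/0611919.

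[DDL] R. Duboscq, É. Durand-Simonnet, S. Le Coz, *Dispersion for the Schrödinger equation on the line with short-range array of delta potentials*, arXiv:2603.05098.

[DFY] D. Damanik, J. Fillman, G. Young, *Optimal dispersion for discrete periodic Schrödinger operators*, arXiv:2505.14475.

[DM] P. Djakov, B. Mityagin, *Spectral gaps of Schrödinger operators with periodic singular potentials*, Dyn. Partial Differ. Equ. 6 (2009), 95–165.

[EG] R. E. Edwards, G. I. Gaudry, *Littlewood–Paley and Multiplier Theory*, Springer, 1977.

[F] N. E. Firsova, *On the time decay of a wave packet in a one-dimensional finite band periodic lattice*, J. Math. Phys. 37 (1996).

[HM] R. Hryniv, Ya. Mykytyuk, *1-D Schrödinger operators with periodic singular potentials*, Methods Funct. Anal. Topology 7 (2001).

[K1] E. Korotyaev, *Some properties of the quasimomentum of the one-dimensional Hill operator*, J. Soviet Math. 62 (1992).

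[K2] E. Korotyaev, *Characterization of the spectrum of Schrödinger operators with periodic distributions*, Int. Math. Res. Not. (2003).

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.

[KM] M. Kaminaga, T. Mine, *Quantum diffusion in the Kronig–Penney model*, arXiv:1603.00084.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[Z] A. Zygmund, *Trigonometric Series*, 2nd ed., Cambridge University Press, 1959.
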